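\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fm{{\mathfrak m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Discrepancies of birational maps in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the factorization of birational maps of terminal $3$-folds into flops and divisorial contractions with minimal discrepancies fails in every dimension $n\ge4$. Every terminal point is the centre of a divisorial contraction whose discrepancy is bounded in terms of $n$, but the discrepancies which cannot be avoided grow at least doubly exponentially with $n$.
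\end{abstract}
\maketitle

\section{Introduction}
The minimal model program reduces birational geometry to divisorial contractions, flips and flops between $\bQ$-factorial terminal varieties. In order to compute with these maps, one would like to break them into pieces which change the canonical class as little as possible.

In dimension three this can be done. By Kawamata \cite{Ka92} and Markushevich \cite{Ma}, the least discrepancy over a terminal singularity of index $r$ is $\frac1r$. This value is attained by a divisorial contraction (cf. \cite{Ka96, Ha, C2}), and J. A. Chen showed that such contractions suffice to resolve the singularity \cite{C2}. Building on his work with Hacon \cite{CH}, he proved that every $3$-fold flip and divisorial contraction is factorizable in the following sense \cite{C1}. See \cite{HC} for later developments.

\begin{defn}\label{def}
A {\it factorization} of a birational map $W\dashrightarrow W'$ is a sequence
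$$W=W_0\dashrightarrow W_1\dashrightarrow\dots\dashrightarrow W_m=W'$$
of $\bQ$-factorial terminal projective varieties, composing to the given map, in which each step is a flop, a divisorial contraction, or the inverse of a divisorial contraction. A divisorial contraction has {\it minimal discrepancy} if no exceptional divisor over its target with the same centre has smaller discrepancy. The map is {\it factorizable} if it has a factorization in which all contractions have minimal discrepancy.
\end{defn}

Centres of any dimension are allowed here. In particular, every birational map between smooth projective varieties is factorizable, by the weak factorization theorem \cite{AKMW}. Landi has recently proved that the minimal discrepancy at a point of an $n$-fold is at most $n-1$ \cite{La}. One may therefore hope that Chen's theorem holds in every dimension, or at least that contractions of discrepancy at most $n-1$ suffice. Both hopes are false.

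\begin{thm}\label{main1}
For every $n\ge4$ there is a divisorial contraction of projective $n$-folds which is not factorizable. Its target admits no factorizable map to a smooth variety. For every $n\ge5$ there is a flip which is not factorizable.
\end{thm}

The examples come from the singularity
$$(x_0^4+x_1^4+x_2^4+y^3+z^6=0)\subset\bC^5 .$$
To measure the failure in higher dimensions, let $s_0=2$, $s_{j+1}=s_j(s_j-1)+1$ be Sylvester's sequence, and put
$$k_n=\tfrac12(s_{n-5}-3)\qquad(n\ge7).$$
Thus $k_8=20$, $k_9=902$, $k_{10}=1631720$, and $k_n\ge 2^{2^{n-6}-1}-1$.

\begin{thm}\label{main2}
Let $n\ge7$.
\begin{enumerate}
\item There is an isolated terminal hypersurface singularity of dimension $n$ which lies in the centre of exactly one divisorial contraction. This contraction has discrepancy $k_n$.
\item There are a divisorial contraction of projective $n$-folds and a flip of projective $(n+1)$-folds such that every factorization of either map involves a contraction of discrepancy $k_n$.
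\end{enumerate}
\end{thm}

In a fixed dimension, the discrepancy in (1) cannot be arbitrarily large. This gives a substitute for the existence of contractions with minimal discrepancy.

\begin{thm}\label{main3}
For every $n\ge2$ there is a number $N(n)$ such that every closed point of a $\bQ$-factorial terminal $n$-fold is the centre of a divisorial contraction of discrepancy at most $N(n)$.
\end{thm}

One can take $N(3)=2$, while $N(n)\ge k_n$ for $n\ge7$. Theorem \ref{main3} relies on the recent preprints \cite{La, OA}. Theorems \ref{main1} and \ref{main2} do not.

\begin{rem}
In \cite{C1} the minimum is taken over divisorial contractions to the given point. In dimension three this agrees with Definition \ref{def}, and our results show that it does not agree in higher dimensions. We do not decide whether factorizations exist when the discrepancies are unrestricted, or are minimal only in this weaker sense. Nor do we decide whether $4$-fold flips are factorizable.
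\end{rem}

The proofs start from the argument by which Kawamata showed that a terminal quotient $3$-fold point has only one divisorial contraction \cite{Ka96}. Fix a divisor $G$ over $P\in X$. Any contraction of a divisor other than $G$ produces a non-terminal pair $(X,H)$ in which $H$ has small order along $G$. We take for $X$ a cyclic cover of $\bC^n$ branched along the cone over a Calabi--Yau weighted hypersurface, and for $G$ the divisor given by the weights. The branch divisor is log canonical, which controls the discrepancies of all other divisors. If the weights are large, then a divisor of small degree has small multiplicities, and $(X,H)$ has to be terminal. Multiplicity estimates of this kind go back to \cite{CPR, JK}. The use of Sylvester's sequence to produce large weights follows \cite{ETW}.

\section{notations and preliminary}
We work over $\bC$ and use the terminology of \cite{KM}. A {\it divisorial contraction} $g:W'\to W$ is a projective birational morphism of $\bQ$-factorial terminal varieties, with $-K_{W'}$ relatively ample, whose exceptional locus is a prime divisor $F$. Its centre is $g(F)$ and its discrepancy is $a(F,W)$. As $-F$ is relatively ample, $g$ is determined by the valuation of $F$.

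We write $F(h)$, $F(H)$, $F(\fm)$ for the order along a divisor $F$ of a function, a $\bQ$-Cartier divisor or an ideal. The minimal log discrepancy is denoted by $\mld$.

We use three standard facts.
\begin{enumerate}
\item[(a)] Let $H$ be an effective $\bQ$-divisor on a smooth variety $W$, and let $F$ be an exceptional divisor with centre $Z$ of codimension $c$. If $F(H)\ge a(F,W)$, then $\mult_ZH\ge1$. Also $a(F,W)\ge c-1$, with equality only for the blowup of $Z$.
\item[(b)] Let $T\subset\bC^{N+1}$ be an irreducible hypersurface which is finite over $\bC^N$ and smooth at $q$. If $h\ne0$ is a regular function on $T$, then $\mult_qh$ is at most the degree of the norm of $h$. Indeed, that degree is the intersection number of $\dv h$ with the preimage of a general line through the image of $q$.
\item[(c)] Let $W$ be a normal local complete intersection and $H$ an effective $\bQ$-Cartier $\bQ$-divisor. Then $\mld(q;W,H)$ is lower semicontinuous in $q$. If $D\ni q$ is a normal Cartier divisor which is not a component of $H$, then $\mld(q;W,D+H)=\mld(q;D,H|_D)$. See \cite{EM}.
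\end{enumerate}

\begin{lem}\label{test}
Let $g:W'\to W$ be a divisorial contraction with exceptional divisor $F$, where $W$ is affine. Let $G\ne F$ be an exceptional divisor over $W$. Then there is an effective $\bQ$-divisor $H$ on $W$ with
$$F(H)=a(F,W),\qquad G(H)<a(G,W).$$
\end{lem}

\begin{proof}
For $m$ large and divisible, let $mH'\in|-mK_{W'}|$ be a member containing neither $F$ nor the centre of $G$. Put $H=g_*H'$. Then $K_{W'}+H'=g^*(K_W+H)$. Hence $F(H)=a(F,W)$ and $a(G,W)-G(H)=a(G,W')>0$.
\end{proof}

\begin{lem}\label{first}
Suppose that $K_W$ is ample and that $W\dashrightarrow W'$ is not an isomorphism at the generic point of a subvariety $\Sigma$. In any factorization of this map there is an index $i$ such that $W\dashrightarrow W_i$ is an isomorphism at the generic point of $\Sigma$, and $W_{i+1}\to W_i$ is a divisorial contraction whose centre contains the transform of $\Sigma$.
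\end{lem}

\begin{proof}
Let $W\dashrightarrow W_{i+1}$ be the first composite which is not an isomorphism at the generic point of $\Sigma$. Then $W$ and $W_i$ share an open set $U$ meeting $\Sigma$. Take a common resolution with maps $p$ to $W_i$ and $q$ to $W$, and write $p^*K_{W_i}=q^*K_W+D$. The divisor $-D$ is $p$-nef, and $p_*D\ge0$ because $W$ is terminal. By the negativity lemma $D\ge0$. Moreover $D$ is disjoint from $p^{-1}(U)$. It follows that $K_{W_i}\cdot C>0$ for every curve $C$ meeting $U$. Thus any flop of $W_i$, and any divisorial contraction with source $W_i$, is an isomorphism on $U$. Only the stated possibility remains.
\end{proof}

\section{contractions with large discrepancies}\label{large}
Let $n\ge4$, and let $b_1,\dots,b_n$ be positive integers with $\sum 1/b_i=1$. Let $d$ be their least common multiple and put $w_i=d/b_i$. Then
$$w_1+\dots+w_n=d,\qquad\gcd(w_1,\dots,w_n)=1.$$
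Choose a factorization $d=w_0b_0$ with $w_0\ge3$ and $b_0\ge2$, and put $k=w_0-1$. We consider the isolated singularity
$$P\in X=(x_0^{b_0}+x_1^{b_1}+\dots+x_n^{b_n}=0)\subset\bC^{n+1}$$
and the prime divisor $S=(x_0=0)\subset X$. The coordinate ring $R$ of $X$ is graded by $\deg x_i=w_i$. By Grothendieck's theorem, a hypersurface which is smooth in codimension three is locally factorial \cite[XI.3.14]{SGA}. Since $R$ is graded, it is therefore factorial.

Let $g:Y\to X$ be the weighted blowup with weights $(w_0,\dots,w_n)$. Its exceptional divisor is $G\cong\Proj R$, and $G(h)$ is the degree of the initial form of $h$. Charts of $Y$ are obtained as follows. Let $q\in X\setminus P$ have stabilizer $\mu_r\subset\bC^*$, and let $U$ be a $\mu_r$-invariant analytic slice to its orbit. The map $(u,t)\mapsto t\cdot u$ identifies an open subset of $Y$ with
$$(U\times\bC)/\mu_r,\qquad\zeta\cdot(u,t)=(\zeta u,\zeta^{-1}t).\eqno{\dagger}$$
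The action is free in codimension one, and $G=(t=0)$. The residue form on $X$ has weight $w_0$. Writing $S_Y$ for the proper transform of $S$, we get
$$K_Y=g^*K_X+kG,\qquad K_Y+S_Y+G=g^*(K_X+S).$$

\begin{lem}\label{basic}
The map $g$ is a divisorial contraction of discrepancy $k$. Let $F$ be a divisor over $X$ with centre $P$, put $\tau=F(G)>0$, and let $A$ be the log discrepancy of $F$ for $(X,S)$. Then
$$a(F,X)=A+F(x_0)-1,\qquad A\in\bZ_{\ge0},\qquad F(x_0)\ge w_0\tau .$$
If $A=0$, then $\tau\ge1$.
\end{lem}

\begin{proof}
The first formula is the definition of $A$, and $A$ is an integer since $K_X+S$ is Cartier. We have $F(x_0)=w_0\tau+F(S_Y)$. On the covers in $\dagger$, the divisor $S_Y+G$ has simple normal crossings. Hence $A\ge0$, and the only log canonical centres over $P$ are $G$ and $S_Y\cap G$. The variety $Y$ is smooth at their generic points because $\gcd(w_1,\dots,w_n)=1$. So $A=0$ implies $\tau\ge1$, and also $F(S_Y)\ge1$ unless $F=G$. For $F\ne G$ we conclude that
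$$a(F,Y)=a(F,X)-k\tau=A-1+\tau+F(S_Y)>0.$$
As $Y\setminus G$ is smooth, $Y$ is terminal, and so is $X$. Finally, $Y$ is $\bQ$-factorial by $\dagger$, and $-G$ is relatively ample.
\end{proof}

\begin{lem}\label{degen}
Let $h\ne0$ be a germ of a holomorphic function at $P\in X$, with initial form $h_0\in R$ of degree $\lambda$.
\begin{enumerate}
\item Suppose that $h$ has multiplicity at least $\mu$ along an analytic subvariety $Z\ni P$ of dimension $e\ge1$. Then $h_0$ has multiplicity at least $\mu$ along a $\bC^*$-invariant subvariety of dimension $e$.
\item Let $c\in\bQ_{>0}$. If $cF(h_0)<a(F,X)$ for all $F$ with centre $P$, then $cF(h)<a(F,X)$ for all such $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The proper transform of $Z$ meets $G$ in a closed set of dimension $e-1$. On the covers in $\dagger$, the function $t^{-\lambda}h(t\cdot u)$ has multiplicity at least $\mu$ along this transform. Its restriction to $t=0$ is $h_0$, and restriction does not lower multiplicities.

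(2) Fix $F$. Truncating $h$ at a high order changes neither $F(h)$ nor $h_0$, so we may assume $h\in R$. Let $\mathcal H$ be $c$ times the divisor of $t^{-\lambda}h(t\cdot x)$ on $X\times\bC$. The log discrepancies of $(X,c\dv h_0)$ have bounded denominators, so $\mld(P;X,c\dv h_0)>1$. By (c) we get $\mld((P,0);X\times\bC,\mathcal H)>2$, and the same holds at $(P,t)$ for general $t$. Over $t\ne0$ the pair is isomorphic to $(X,c\dv h)\times\bC^*$. Hence $\mld(P;X,c\dv h)>1$.
\end{proof}

\begin{prop}\label{rigid}
Suppose that $b_1=2$ and that $w:=\min(w_1,\dots,w_n)$ satisfies $w\ge2w_0(w_0-1)$. Let $H=c\dv h$, with $c$ and $h$ as above, satisfy $G(H)<k$. Then
\begin{enumerate}
\item $\mult_ZH<1$ for every $Z\ni P$ of positive dimension;
\item $F(H)<a(F,X)$ for every divisor $F$ with centre $P$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{degen} we may assume that $h$ is homogeneous. Write $H=\mu S+H'$, where $H'=c\dv h'$ and $x_0$ does not divide $h'$. Put $\lambda'=c\deg h'$ and $\eta=2\lambda'/w$. Then
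$$\mu w_0+\lambda'<w_0-1,\qquad\eta<1/w_0 .$$

For $q\in X\setminus P$, let $T\subset X$ be defined by $x_0=x_0(q)$. It is irreducible and smooth at $q$, and it is a double cover of the space with coordinates $x_2,\dots,x_n$. The function $h'$ is not zero on $T$. Its norm has weighted degree at most $2\deg h'$, hence ordinary degree at most $2\deg h'/w$. By (b),
$$\mult_qH'\le\mult_q(H'|_T)\le\eta .$$
Thus $\mult_qH\le\mu+\eta<1$, which proves (1).

For (2), use the notation of Lemma \ref{basic}. We claim that
$$F(H')\le\lambda'\tau+\eta A .$$
This is clear if $H'=0$. Otherwise the pair $(X\setminus P,\,S+\frac1\eta H')$ is log canonical. Off $S$ this follows from the multiplicity bound. Along $S$ it follows from the bound for $T=S$ and inversion of adjunction. By $\dagger$, the pair $(Y,\,S_Y+G+\frac1\eta H'_Y)$ is then log canonical, where $H'_Y$ is the proper transform. So $F(H'_Y)\le\eta A$. Since $g^*H'=H'_Y+\lambda'G$, the claim follows.

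Using $\tau\le F(x_0)/w_0$ we obtain
$$F(H)\le\frac{\mu w_0+\lambda'}{w_0}F(x_0)+\eta A<\Big(1-\frac1{w_0}\Big)F(x_0)+\frac A{w_0}.$$
Therefore
$$a(F,X)-F(H)>\frac{F(x_0)+(w_0-1)A}{w_0}-1 .$$
The right side is non-negative: if $A\ge1$ we use $F(x_0)\ge1$, and if $A=0$ we use $F(x_0)\ge w_0\tau\ge w_0$.
\end{proof}

\begin{lem}\label{sylv}
For every $n\ge7$ the hypotheses of Proposition \ref{rigid} can be met with $k=k_n$.
\end{lem}

\begin{proof}
Put $m=n-4$ and $u=2(s_m-1)=2s_0\cdots s_{m-1}$. Take for $b_1,\dots,b_n$ the numbers
$$s_0,\ \dots,\ s_{m-1},\quad u+1,\quad u(u+1),\quad u+2,\quad u(u+2)/2 .$$
The reciprocals of the first $m$ add up to $1-2/u$. Those of the next two add up to $1/u$, and so do those of the last two. Since $u+2=2s_m$ and the numbers $u$, $u+1$, $s_m$ are pairwise coprime, we get $d=u(u+1)s_m$. The largest exponent is $u(u+1)$, so $w=s_m$. Take $w_0=(s_{m-1}-1)/2\ge3$. Then $s_m-1=2w_0(2w_0+1)$. Hence $w_0$ is a proper divisor of $d$, and $w\ge2w_0(w_0-1)$.
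\end{proof}

\section{a singularity in dimension four}\label{four}
We now take the exponents $(b_0,\dots,b_4)=(4,4,4,3,6)$, so that the weights are $(3,3,3,4,2)$ and $k=2$. Renaming the last two variables, we write
$$X=(p(x)+y^3+z^6=0),\qquad p=x_0^4+x_1^4+x_2^4 .$$
These weights are too small for Proposition \ref{rigid}, and we argue directly. The non-trivial stabilizers on $X\setminus P$ are $\mu_3$ along $y=z=0$ and $\mu_2$ along $x=0$.

\begin{lem}\label{E}
There is exactly one divisor $E$ with centre $P$ and $a(E,X)=1$. It satisfies $G(h)\ge2E(h)$ for all $h$.
\end{lem}

\begin{proof}
For the weights $(1,1,1,2,1)$, the initial form of the equation of $X$ is the irreducible polynomial $p$. So these weights define a divisor $E$ of discrepancy $6-4-1=1$, whose valuation ideals are generated by monomials. The inequality follows from $(3,3,3,4,2)\ge2\cdot(1,1,1,2,1)$.

Let $F$ be any divisor with centre $P$ and discrepancy $1$. Then $1=a(F,Y)+2\tau$, so $\tau<\frac12$. By $\dagger$, the centre of $F$ on $Y$ lies on the irreducible curve with stabilizer $\mu_3$, and $\tau=a(F,Y)=\frac13$. Along this curve $Y$ has transversal type $\frac13(1,1,2)$ in the coordinates $(t,z,y)$. The functions $z/t$ and $y/t^2$ are invariant, so the orders of $t,z,y$ along $F$ are at least $\frac13,\frac13,\frac23$. These numbers already add up to the log discrepancy $\frac43$ of $F$. Hence $F$ is a log canonical place of the toric pair $(Y,\dv(tzy))$, and it is the monomial valuation with these weights. This proves uniqueness.
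\end{proof}

\begin{lem}\label{mult}
Let $h\in R$ be non-zero and homogeneous of degree $\lambda$. Then $h$ has multiplicity at most $\lambda$ at every $q\ne P$. It has multiplicity at most $\lambda/2$ along the cone over any curve $\Gamma\subset\Proj R$.
\end{lem}

\begin{proof}
We may assume that $h$ is irreducible, so $\lambda\ge2$. If $h$ is a multiple of $z$, its divisor is smooth off $P$. Otherwise $h$ is not zero on $T=X\cap(z=z(q))$. This hypersurface is irreducible, smooth at $q$, and a triple cover of the space with coordinates $x$. The norm of $h$ has weighted degree at most $3\lambda$, so ordinary degree at most $\lambda$. The first assertion follows from (b).

For the second, consider $\pi=(x_0:x_1:x_2):\Proj R\dashrightarrow\bP^2$, which is defined outside three points. Over a point with $p\ne0$, the closure of the fibre is an irreducible curve in $\bP(3,4,2)$ of degree $\frac12$. Over a point with $p=0$, it consists of three curves $y+\omega z^2=0$, where $\omega^3=1$, each of degree $\frac16$.

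\smallskip\noindent{\bf Case 1.} $\pi(\Gamma)$ is a curve, with irreducible equation $b(x)$.\\
Let $q$ be a general point of the cone over $\Gamma$, and let $C$ be a component of the fibre through it. If $b$ is not a multiple of $p$, then $\deg C=\frac12$ and $q$ has trivial stabilizer. Otherwise $\deg C=\frac16$ and the stabilizer has order at most $3$. If $h$ does not vanish on $C$, then intersecting with $C$ gives $\mult_qh\le\lambda/2$ in both cases.

If $h$ vanishes on $C$ for general $q$, then $h$ divides $b$. When $b$ is not a multiple of $p$, the $x_i$ are part of a coordinate system at $q$, so $\mult_qb=1$. When $b=p=-\prod_\omega(y+\omega z^2)$, the element $h$ divides one of the three factors. These have multiplicity at most $1$ at $q$, because $y,z$ are part of a coordinate system wherever $x\ne0$. Thus $\mult_qh\le1\le\lambda/2$.

\smallskip\noindent{\bf Case 2.} $\pi(\Gamma)$ is a point $o$.\\
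A general line through $o$ defines a hyperplane section
$$T=(p'(x')+y^3+z^6=0)\subset\bC^4$$
of $X$, where $p'$ is a binary quartic with distinct roots. It has an isolated singularity, and $h|_T\ne0$. It suffices to show that the order $\mu$ of $h|_T$ along the cone over $\Gamma$ is at most $\lambda/3$.

If $p(o)\ne0$, this cone is the divisor of a linear form in $x'$. The $\mu$-th power of that form divides $h|_T$, so $3\mu\le\lambda$.

If $p(o)=0$, then for a suitable $\omega$ the divisor of $y+\omega z^2$ on the surface $\Proj T$ is $\ell_1+\ell_2+\ell_3+\ell_4$, where $\ell_1=\Gamma$ and the $\ell_j$ correspond to the roots of $p'$. These curves meet at a single point, of type $\frac12(1,1)$, and they lift to distinct lines on its cover. So $\ell_i\cdot\ell_j=\frac12$ for $i\ne j$. Put $M=\ell_2+\ell_3+\ell_4$. For $j\ge2$ we have $M\cdot\ell_j=\frac46-\frac12>0$, so $M$ is nef. Therefore
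$$\tfrac12\lambda=\dv(h|_T)\cdot M\ge\mu\,\ell_1\cdot M=\tfrac32\mu .\qedhere$$
\end{proof}

Lemmas \ref{degen}(1), \ref{E} and \ref{mult} together give the following.

\begin{prop}\label{rigid4}
Let $H=c\dv h$ on the germ $P\in X$ satisfy $G(H)<2$. Then $E(H)<1$, the multiplicity of $H$ along any surface through $P$ is less than $1$, and its multiplicity along any curve through $P$ is less than $2$. \qed
\end{prop}

\section{contractions with bounded discrepancies}
In this section we prove Theorem \ref{main3}. We use the following two results.
\begin{enumerate}
\item[(d)] Every closed point of a terminal $n$-fold, $n\ge2$, is the centre of a divisor of discrepancy at most $n-1$ \cite[Corollary 1.4]{La}.
\item[(e)] Fix a dimension, a rational $\epsilon>0$ and a finite set of rational coefficients. There is an integer $r>0$ with the following property. Let $T\to Z$ be a contraction of Fano type, and let $(T,B)$ be an $\epsilon$-lc pair with these data such that $-(K_T+B)$ is nef over $Z$. Then over a neighbourhood of any closed point of $Z$ there is $B^+\ge B$ with $(T,B^+)$ klt and $r(K_T+B^+)\sim0$ \cite{OA}.
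\end{enumerate}
The next lemma is related to a conjecture of Birkar and Shokurov on log canonical thresholds of Cartier divisors. For the connection between that conjecture and klt complements, see \cite{BC}.

\begin{lem}\label{order}
Let $Y\to X$ be a divisorial contraction of $n$-folds with exceptional divisor $E$ and centre a point $P$. Let $\fm$ be the ideal of $P$. Then $E(\fm)$ is bounded in terms of $n$.
\end{lem}

\begin{proof}
We shrink $X$ freely. Applying (e) to $Y\to X$ gives a klt pair $(X,B)$ with $r(K_X+B)\sim0$, where $r$ depends only on $n$. Its log discrepancies $A(v)$ lie in $\frac1r\bZ_{>0}$, and $A(E)\le1$. For a divisor $v$ over $X$ and an integer $\ell>0$, let $v_\ell$ be the divisor over $X\times\bC$ given by
$$v_\ell\Big(\sum\varphi_jt^j\Big)=\min_j\,(v(\varphi_j)+j\ell).$$
Its log discrepancy for $(X\times\bC,B\times\bC)$ is $A(v)+\ell$.

Put $\eta=\frac1{4r}$. Let $\delta>0$ be the largest number such that $A(v)-\delta v(\fm)\ge2\eta$ for all divisors $v$. It is computed on a log resolution, so it is rational, and equality holds for some $v$ with centre $P$. Fix this $v$ and put $\ell=\lfloor\delta v(\fm)/\eta\rfloor\ge2$. Write $\delta/\eta=p/q$ and consider the $\bQ$-ideal $\mathfrak a=((t^q)+\fm^p)^{(1+\eta)/q}$. For any divisor $u$ over $X\times\bC$,
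$$u(\mathfrak a)=(1+\eta)\min\{u(t),\,\delta u(\fm)/\eta\}\le u(t)+\delta u(\fm).$$
If $u(\fm)=0$, then $u(\mathfrak a)=0$. If $u(\fm)>0$, then $u$ restricts on $X$ to a positive integral multiple of a divisor, and its log discrepancy for $B\times\bC$ is at least $A(u|_X)+u(t)$. Hence $(X\times\bC,B\times\bC,\mathfrak a)$ is $2\eta$-lc. The log discrepancy of $v_\ell$ for this triple is $A(v)-\eta\ell\le3\eta<1$.

Replace $\mathfrak a$ by a general $\bQ$-divisor. By \cite[Corollary 1.4.3]{BCHM} there is a $\bQ$-factorial $T$, of Fano type over $X\times\bC$, which extracts only the divisor $D=v_\ell$. The pair $(T,B_T+(1-3\eta)D)$ is $2\eta$-lc, where $B_T$ is the proper transform of $B\times\bC$. Its log canonical divisor is relatively equivalent to $(A(v)+\ell-3\eta)D$, which is relatively anti-ample. Apply (e) again and push forward. We obtain a multiple $r'$ of $r$, depending only on $n$, and a function $\varphi=\sum\varphi_jt^j$ such that
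$$(X\times\bC,\ B\times\bC+\tfrac1{r'}\dv\varphi)$$
is klt near $(P,0)$ and has log discrepancy at most $3\eta$ at $v_\ell$.

Since $A(v)\ge4\eta$, the last condition gives $v_\ell(\varphi)>r'\ell$. Thus $\varphi_j\in\fm$ for all $j\le r'$. On the other hand, the klt condition gives
$$E_{r'+1}(\varphi)<r'(A(E)+r'+1)<(r'+1)^2 .$$
So $E(\varphi_j)<(r'+1)^2$ for some $j\le r'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\fm$ be the ideal of the given point $P\in X$. Let $c$ be the minimum of $a(F,X)/F(\fm)$ over divisors $F$ with centre $P$. By (d), $c\le n-1$. We use Corti's construction \cite{Co}. By \cite{BCHM}, the finitely many divisors attaining the minimum can be extracted on a $\bQ$-factorial terminal variety, and a minimal model program with scaling over $X$ leads from there back to $X$. Its last step is a divisorial contraction to $P$. The exceptional divisor $E$ satisfies $a(E,X)=cE(\fm)$, which is bounded by Lemma \ref{order}.
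\end{proof}

\section{proof of the main theorems}
It remains to prove Theorems \ref{main1} and \ref{main2}. Let $P\in X$ be either a singularity given by Lemma \ref{sylv} (Case I), or the singularity of Section \ref{four} (Case II). Let $n=\dim X$.

\smallskip{\bf 1.} Let $W$ be a $\bQ$-factorial terminal variety and $\Sigma\subset W$ a subvariety. Suppose that an open set $U$ meeting $\Sigma$ has an \'etale map to $X\times B$, with $B$ smooth, such that $\Sigma\cap U$ is the preimage of $P\times B$. Pulling back $G\times B$ gives a divisor $G_\Sigma$ over $W$ with centre $\Sigma$ and discrepancy $k$.

\smallskip\noindent{\bf Claim.} {\it Let $W'\to W$ be a divisorial contraction with exceptional divisor $F$ and centre $Z\supset\Sigma$. In Case I, $F=G_\Sigma$. In Case II, the contraction does not have minimal discrepancy.}

\smallskip
Suppose otherwise. In Case II the minimal discrepancy along $\Sigma$ is $1$, by Lemma \ref{E}. So $F\ne G_\Sigma$ in both cases. After shrinking $U$, Lemma \ref{test} gives $H=c\dv h$ with $F(H)=a(F,W)$ and $G_\Sigma(H)<k$. Let $s\in\Sigma$ be general, and identify the germ at $s$ of the fibre of $U\to B$ with $P\in X$. The restriction $H_s$ of $H$ to this germ satisfies $G(H_s)<k$.

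Suppose that $Z=\Sigma$. By generic smoothness on a log resolution, $F$ induces a divisor $F_s$ over $X$ with centre $P$ and
$$F_s(H_s)=a(F_s,X)=a(F,W).$$
In Case I this contradicts Proposition \ref{rigid}(2). In Case II we have $F_s=E$ by Lemma \ref{E}, and it contradicts Proposition \ref{rigid4}.

Suppose that $Z\ne\Sigma$. Then $Z$ has codimension $e$ with $2\le e\le n-1$, and $W$ is smooth at its generic point. It meets the fibre in a set of dimension $n-e$ through $P$. By (a), $\mult_ZH\ge1$, which in Case I contradicts Proposition \ref{rigid}(1). In Case II, $F$ is the divisor of the blowup of $Z$, so $\mult_ZH=e-1$. Thus $H_s$ has multiplicity at least $1$ along a surface through $P$, or at least $2$ along a curve through $P$. This contradicts Proposition \ref{rigid4}.

The Claim is proved. With $W=X$ it gives Theorem \ref{main2}(1).

\smallskip{\bf 2.} We construct the divisorial contraction. Let $\bar X$ be a projective compactification of $X$ which is smooth away from $P$. Let $W\to\bar X$ be the double cover branched along a general member of $|2L|$, where $L$ is sufficiently ample. Then $W$ is locally factorial and terminal, and $K_W$ is ample. Let $\Sigma$ be one of the two points over $P$. The weighted blowup of $\Sigma$ is a divisorial contraction $W'\to W$, by Lemma \ref{basic}.

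\smallskip{\bf 3.} We construct the flip. Let $\bC^*$ act on $X\times\bC^2$, with weight $-1$ on $\bC^2$, and let $Q$ be the affine quotient. Put
$$X^-=((X\setminus P)\times\bC^2)/\bC^*,\qquad X^+=(X\times(\bC^2\setminus0))/\bC^* .$$
The projective maps $X^\pm\to Q$ are isomorphisms away from the vertex of $Q$, whose complement is smooth. The fibres over the vertex are $\Proj R$ in $X^-$ and $\bP^1$ in $X^+$. Both have codimension at least two and Picard number one. The volume form of $X\times\bC^2$ has weight $w_0-2>0$. Hence $-K_{X^-}$ and $K_{X^+}$ are ample over $Q$.

The variety $X^+$ is covered by two copies of $X\times\bC$. The charts of $X^-$ are obtained from $\dagger$ by adding a second coordinate with the same character as $t$. This only increases the ages of the group elements. Since $Y$ is terminal, so is $X^-$, by the Reid--Tai criterion. Thus $X^-\dashrightarrow X^+$ is a flip of $\bQ$-factorial terminal $(n+1)$-folds.

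Compactify $Q$ smoothly at infinity and take a double cover as in Step 2. Let $W$ be obtained by inserting the model $X^+$ over both preimages of the vertex. For $L$ sufficiently ample, $K_W$ is ample. Let $W'$ be obtained by inserting $X^-$ instead over one of them. Then $W'\dashrightarrow W$ is a flip of projective varieties. Let $\Sigma\subset W$ be the flipped curve.

\smallskip{\bf 4.} In Steps 2 and 3 we may multiply $W$, $W'$ and $\Sigma$ by a smooth projective variety with ample canonical class. In all cases $K_W$ is ample, $(W,\Sigma)$ is as in Step 1, and $W\dashrightarrow W'$ is not an isomorphism at the generic point of $\Sigma$. The last property also holds for any birational map from $W$ to a smooth variety.

By Lemma \ref{first}, every factorization of such a map involves a contraction to which the Claim applies. In Case I it has discrepancy $k_n$, which proves Theorem \ref{main2}(2). In Case II it does not have minimal discrepancy, which proves Theorem \ref{main1}. \qed

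\end{document}
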